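\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Transition probabilities of Kimura diffusions]
{A short proof of the structure theorem for the transition probabilities
of Kimura diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Epstein and Pop showed that the law of a generalized Kimura diffusion on a
compact manifold with corners is, at every positive time, a sum of absolutely
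continuous measures carried by the interior and by the tangent boundary
components. We derive this theorem by inserting two explicit test functions
into the martingale problem. The first shows that there is no mass where the
drift points inward, and the second gives a density on each stratum. The proof
needs no regularity theory, hitting distributions, Markov property, or induction
on the dimension. Both estimates hold without the cleanness condition and for
every starting point.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:Introduction}

Generalized Kimura operators form a class of degenerate elliptic operators, due
to C.~Epstein and R.~Mazzeo \cite{EM13}, which contains the generators of the
Wright-Fisher diffusions of population genetics. The main theorem of C.~Epstein
and C.~Pop \cite[Theorem 1.11]{EP19} describes how the law of the associated
process is distributed among the strata of the state space. The purpose of this
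article is to give a short and self-contained proof of that theorem.

We work in the setting of \cite{EP19}. Let $P$ be a compact manifold with corners
of dimension $N$, with embedded boundary hypersurfaces, or faces,
$H_1,\ldots,H_J$. A point $q\in P$ lying on exactly $n\geq 0$ faces is the origin
of a chart $U$ with coordinates $z=(x,y)\in[0,\infty)^n\times\RR^m$, where
$m=N-n$. For a generalized Kimura operator $L$, this chart can be chosen so that
\begin{equation}
\label{eq:Operator}
\begin{aligned}
Lu&=\sum_{i=1}^n\left(x_iu_{x_ix_i}+b_i(z)u_{x_i}\right)
+\sum_{i,j=1}^n x_ix_ja_{ij}(z)u_{x_ix_j}
+\sum_{i=1}^n\sum_{l=1}^m x_ic_{il}(z)u_{x_iy_l}\\
&\quad+\sum_{l,k=1}^m d_{lk}(z)u_{y_ly_k}+\sum_{l=1}^m e_l(z)u_{y_l}.
\end{aligned}
\end{equation}
We then call $U$ an \emph{adapted chart} centered at $q$. We may and do take the
matrix $d(z)=(d_{lk}(z))$ to be symmetric.

\begin{assump}[Coefficients]
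\label{assump:Coeff}
In an adapted chart, the coefficients in \eqref{eq:Operator} are smooth and
bounded, the functions $b_i$ are non-negative, and there is $\Lambda>0$ such that
\begin{equation}
\label{eq:Ellipticity}
\eta\cdot d(z)\eta\geq\Lambda|\eta|^2,\quad\forall\, z\in U,\quad\forall\,\eta\in\RR^m.
\end{equation}
\end{assump}

This is implied by \cite[Assumption 1.2]{EP19}, whose ellipticity condition
contains \eqref{eq:Ellipticity} as a special case.

\begin{defn}[Martingale problem]
\label{defn:Martingale_problem}
A solution to the martingale problem for $L$ started at $p\in P$ is a probability
measure $\QQ^p$ on $C([0,\infty);P)$ under which $\omega(0)=p$ almost surely and
\begin{equation}
\label{eq:Martingale}
\varphi(t,\omega(t))-\varphi(0,\omega(0))
-\int_0^t(\partial_s+L)\varphi(s,\omega(s))\,ds,\quad t\geq 0,
\end{equation}
is a martingale, in the usual augmentation of the canonical filtration, for
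every $\varphi\in C^\infty([0,\infty)\times P)$.
\end{defn}

From now on $p\in P$ is arbitrary, $\QQ^p$ is \emph{any} solution started at $p$,
and the transition probabilities are
$$
\Gamma^P(t,p,A):=\QQ^p(\omega(t)\in A),\quad t>0,\quad A\subseteq P\hbox{ Borel}.
$$
Under the hypotheses of \cite{EP19} there is exactly one solution
\cite[Theorem 1.3]{EP19}, but our arguments do not use this fact.

A \emph{boundary component} is a connected component $\Sigma$ of an intersection
of one or more faces. Its interior, $\Int(\Sigma)$, consists of those points of
$\Sigma$ that lie on no further face. The set $\Int(P)$ and the finitely many
sets $\Int(\Sigma)$ partition $P$. In a small adapted chart centered at a point
of $\Int(\Sigma)$, we have $\Sigma=\{x=0\}$, and $y$ is a system of coordinates on
$\Sigma$.

If $H_i=\{x_1=0\}$ in an adapted chart, the restriction of $b_1$ to $H_i$ is the
\emph{weight} $B_i$ of this face. It does not depend on the adapted chart
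\cite[Proposition 2.1]{EM16}. We only need this for its sign, which is clear
from the identity $L(hx_1)=hb_1$ on $\{x_1=0\}$, valid for any smooth $h$.

\begin{assump}[The cleanness condition]
\label{assump:Cleanness}
Each weight $B_i$ either vanishes identically on $H_i$, or is bounded below on
$H_i$ by a positive constant.
\end{assump}

The face $H_i$ is called \emph{tangent} in the first case and \emph{transverse}
in the second. We write $\partial^TP$ and $\partial^{\pitchfork}P$ for the unions
of the tangent and of the transverse faces, respectively, and $\cT$ for the set
of connected components of intersections of one or more tangent faces.

When $\Sigma=P$, or $\Sigma$ is a boundary component of positive dimension, the
reference measure used in \cite{EP19} is
$$
d\mu_\Sigma=\prod_{\{j:\,\Sigma\not\subseteq H_j\}}\rho_j^{B_j-1}\,dV_\Sigma.
$$
Here $dV_\Sigma$ is a smooth positive density on $\Sigma$, the weight $B_j$ is
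extended smoothly to $P$, and $\rho_j$ is the distance to $H_j$ in the metric
defined by the principal symbol of $L$. All that matters below is that
$\mu_\Sigma$ has a positive continuous density in local coordinates on
$\Int(\Sigma)$. We can now state the theorem of Epstein and Pop.

\begin{thm}[Transition probabilities]
\label{thm:Tran_prob}
Suppose that Assumptions \ref{assump:Coeff} and \ref{assump:Cleanness} hold, and
let $p\in P$. Then there are Borel measurable functions,
\begin{align*}
&k^P(\cdot,p,\cdot):(0,\infty)\times P\to[0,\infty),\\
&k^{P;\Sigma}(\cdot,p,\cdot):(0,\infty)\times\Sigma\to[0,\infty),
\quad\forall\,\Sigma\in\cT,
\end{align*}
such that, for every $t>0$,
\begin{equation}
\label{eq:Tran_prob}
\begin{aligned}
\Gamma^P(t,p,dw)&=k^P(t,p,w)\one_{\Int(P)}(w)\,d\mu_P(w)\\
&\quad+\sum_{\Sigma\in\cT,\ \dim\Sigma\geq 1}
k^{P;\Sigma}(t,p,w)\one_{\Int(\Sigma)}(w)\,d\mu_\Sigma(w)\\
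&\quad+\sum_{\{q\}\in\cT}k^{P;\{q\}}(t,p,q)\,\delta_q(dw).
\end{aligned}
\end{equation}
\end{thm}

The statement in \cite{EP19} assumes in addition that $P$ is connected and that
$p\notin\partial^TP$. We deduce Theorem \ref{thm:Tran_prob} from the next two
results, neither of which requires cleanness.

\begin{thm}[Boundary points with positive weight]
\label{thm:No_mass}
Suppose that Assumption \ref{assump:Coeff} holds. Then
$$
\Gamma^P\left(t,p,\{w\in H_i:\,B_i(w)>0\}\right)=0,
\quad\forall\, t>0,\quad\forall\, 1\leq i\leq J.
$$
\end{thm}

\begin{thm}[Absolute continuity on each stratum]
\label{thm:Abs_cont}
Suppose that Assumption \ref{assump:Coeff} holds. Let $\Sigma$ be $P$ or a
boundary component of positive dimension. Then, for every $t>0$, the restriction
of $\Gamma^P(t,p,\cdot)$ to $\Int(\Sigma)$ is absolutely continuous with respect
to $\mu_\Sigma$.
\end{thm}

The observation behind Theorem \ref{thm:Abs_cont} is that we need not know when or
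where the process reaches $\Sigma$. In an adapted chart, the mass that it places
on $\{x=0,\ y\in A\}$ is at most the mass that it places on $\{y\in A\}$. So it is
enough to bound the marginal law of $y$, and in these variables $L$ does not
degenerate.

Our next result identifies $k^P$ with the Dirichlet heat kernel of \cite{EP19},
and recovers \cite[Corollary 1.13]{EP19}.

\begin{cor}[Behavior at the boundary]
\label{cor:Boundary}
Under the hypotheses of Theorem \ref{thm:Tran_prob}, the following hold:
\begin{enumerate}
\item[(i)] If $\tau$ is the first hitting time of $\partial^TP$, then for all
$t>0$ and all Borel sets $A\subseteq P\setminus\partial^TP$,
$$
\QQ^p(\omega(t)\in A,\ t<\tau)=\int_A k^P(t,p,w)\,d\mu_P(w).
$$
\item[(ii)] The set $\{t\geq 0:\,\omega(t)\in\partial^{\pitchfork}P\}$ has Lebesgue
measure zero, $\QQ^p$-a.s.
\end{enumerate}
\end{cor}

\begin{rmk}[Operators that are not clean]
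Without Assumption \ref{assump:Cleanness}, our proof still gives
\eqref{eq:Tran_prob}, with $\cT$ replaced by the set of all boundary components.
By Theorem \ref{thm:No_mass}, the density on $\Sigma$ can be taken to vanish
wherever the weight of some face containing $\Sigma$ is positive.
\end{rmk}

\subsection{Comparison with previous research}
\label{sec:Previous_research}

For the Wright-Fisher operator with constant weights, Shimakura \cite{Shimakura}
obtained a decomposition of the form \eqref{eq:Tran_prob} from an explicit
eigenfunction expansion. Expansions for models with selection are derived by
duality in \cite{BEG,SJR}. Epstein and Mazzeo \cite{EM16} proved heat kernel
bounds for general Kimura operators whose weights are all positive, and Chen
\cite{Chen} constructed heat kernels for a related class of operators in dimension
two.

The only earlier proof of Theorem \ref{thm:Tran_prob} known to us is that of
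\cite{EP19}, which follows the process from one stratum to the next. It
constructs the Dirichlet heat kernel in a weighted Sobolev space, and uses the
boundary regularity theory of \cite{EP20} to find the hitting distribution of a
tangent face. It then shows, with the help of a growth lemma of Safonov, that
the tangent boundary is not first reached at a corner. The strong Markov property
and an induction on $N$ complete the argument. We use none of these steps. That
approach does give further results, which are not part of Theorem
\ref{thm:Tran_prob} and which we do not reprove: weighted $L^2$ and boundary
estimates for $k^P$, the properties of the hitting distributions, and the
expression of $k^{P;\Sigma}$ as a convolution.

Both of our test functions have classical sources. The one for Theorem
\ref{thm:No_mass} is modeled on $r^{-b}e^{-x/r}$, which is, up to a constant, the
heat kernel of $x\partial_x^2+b\partial_x$ with pole at the origin, relative to
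the speed measure; see Feller \cite{Feller}. The one for Theorem
\ref{thm:Abs_cont} is a Gaussian with covariance frozen at the starting point, as
in the forward version of Levi's parametrix method; see Bally and Kohatsu-Higa
\cite{BK}. Bass and Perkins \cite{BP} inserted Gaussians frozen at the terminal
point into a martingale problem in order to prove uniqueness.

The closest precedent for Theorem \ref{thm:Abs_cont} is the method of Fournier and
Printems \cite{FP} and of Debussche and Romito \cite{DR,Romito}, who obtain
densities by freezing coefficients over a short final time interval. In
\cite{DR} this is done for finite-dimensional projections of a larger system. The
method is applied in \cite{FJR} to branching processes in the open orthant, and
it is combined in \cite{FJ} with a separate estimate at the boundary. These works
rely on stochastic equations and on Fourier or Besov space criteria. Since our
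coefficients are smooth, the chain rule and H\"older's inequality suffice. What
we add is the use of the tangential marginal on each stratum, and the reduction
of the whole theorem to two applications of one elementary inequality.

\subsection{Outline of the article}
\label{sec:Outline}

In \S\ref{sec:Test_functions} we state the inequality and apply it to prove
Theorems \ref{thm:No_mass} and \ref{thm:Abs_cont}. In \S\ref{sec:Structure} we
deduce Theorem \ref{thm:Tran_prob} and Corollary \ref{cor:Boundary}.

\subsection{Notation}

We abbreviate $\Gamma_t:=\Gamma^P(t,p,\cdot)$, and we write $|A|$ for the Lebesgue
measure of $A\subseteq\RR^m$. A \emph{cutoff} for a chart $U$ centered at $q$ is a
smooth function $\chi:P\to[0,1]$, with compact support in $U$, which equals $1$ on
a relatively open neighborhood of $q$. Products with $\chi$ are extended by zero
outside $U$. The positive constants $c$ and $C$ depend only on $L$, the chart,
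and the cutoff, and may change from line to line.

\section{Test functions for the martingale problem}
\label{sec:Test_functions}

In \S\ref{sec:Inequality} we show that a function which is a supersolution of the
heat equation, up to an error that is integrable in time, gives an upper bound
for $\Gamma_t$. We exhibit two such functions in \S\ref{sec:Normal} and
\S\ref{sec:Tangential}.

\subsection{An inequality for the transition probabilities}
\label{sec:Inequality}

\begin{lem}[Approximate supersolutions]
\label{lem:Supersolution}
Let $u\in C^\infty((0,\infty)\times P)$ be non-negative. Suppose that
$$
(L-\partial_r)u(r,w)\leq\psi(r),\quad\forall\,(r,w)\in(0,\infty)\times P,
$$
where $\psi\geq 0$ is integrable on bounded intervals. If $f:P\to[0,\infty]$ is
Borel and $f\leq\liminf_{r\downarrow 0}u(r,\cdot)$, then
\begin{equation}
\label{eq:Supersolution}
\int_P f\,d\Gamma_t\leq u(t,p)+\int_0^t\psi(r)\,dr,\quad\forall\, t>0.
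\end{equation}
\end{lem}

\begin{proof}
For $\eps>0$, choose $\varphi\in C^\infty([0,\infty)\times P)$ such that
$\varphi(s,\cdot)=u(t+\eps-s,\cdot)$ for $0\leq s\leq t$. The martingale
\eqref{eq:Martingale} has mean zero, and so
$$
\int_P u(\eps,\cdot)\,d\Gamma_t\leq u(t+\eps,p)+\int_\eps^{t+\eps}\psi(r)\,dr.
$$
Now let $\eps\downarrow 0$ along a sequence and apply Fatou's lemma.
\end{proof}

\subsection{Boundary points with positive weight}
\label{sec:Normal}

Our first test function depends, apart from the cutoff, on one normal variable.

\begin{proof}[Proof of Theorem \ref{thm:No_mass}]
Let $q\in H_i$ satisfy $B_i(q)>0$, and let $U$ be an adapted chart centered at $q$
in which $H_i=\{x_1=0\}$. Fix $\beta\in(0,1)$ with $2\beta<B_i(q)$, and shrink $U$
so that $b_1\geq 2\beta$ and $x_1a_{11}\leq 1$ on $U$. Let $\chi$ be a cutoff for
$U$, and set
$$
v(r,z):=r^{-\beta}e^{-x_1/(2r)},\qquad u:=\chi v.
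$$
Since $Lv=x_1(1+x_1a_{11})v_{x_1x_1}+b_1v_{x_1}$, we have on $U$ that
$$
(L-\partial_r)v
=\left(\frac{x_1(x_1a_{11}-1)}{4r^2}+\frac{2\beta-b_1}{2r}\right)v\leq 0.
$$
Every second order term of \eqref{eq:Operator} that involves $\partial_{x_1}$
carries a factor $x_1$. Hence the product rule gives
$$
(L-\partial_r)u=\chi\,(L-\partial_r)v+vL\chi+h\,x_1v_{x_1},
$$
where $h:=2\chi_{x_1}+\sum_j x_j(a_{1j}+a_{j1})\chi_{x_j}+\sum_l c_{1l}\chi_{y_l}$
is bounded. Both $v$ and $|x_1v_{x_1}|$ are at most $r^{-\beta}$, because
$se^{-s}\leq 1$ for $s\geq 0$. Thus
$$
(L-\partial_r)u\leq Cr^{-\beta}\quad\hbox{ on }(0,\infty)\times P.
$$
As $\beta<1$, Lemma \ref{lem:Supersolution} applies, and the right-hand side of
\eqref{eq:Supersolution} is finite. On the set $H_i\cap\{\chi=1\}$ we have
$u(r,\cdot)=r^{-\beta}\to\infty$ as $r\downarrow 0$. Taking $f=\infty$ on this set
and $f=0$ elsewhere, we find that $\Gamma_t(H_i\cap\{\chi=1\})=0$. These null sets
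contain a neighborhood in $H_i$ of each point of $\{B_i>0\}$, so countably many of
them cover $\{B_i>0\}$.
\end{proof}

\subsection{Absolute continuity on the strata}
\label{sec:Tangential}

Our second test function is built from a Gaussian in the tangential variables.

\begin{proof}[Proof of Theorem \ref{thm:Abs_cont}]
Let $q\in\Int(\Sigma)$, let $U$ be an adapted chart centered at $q$, and let $\chi$
be a cutoff for $U$. Here $m=\dim\Sigma\geq 1$. We claim that, for every open set
$O\subset\RR^m$ of finite measure,
\begin{equation}
\label{eq:Marginal}
\int_U\chi(z)\one_O(y)\,\Gamma_t(dz)\leq C_t\,|O|^{1/(2m)},
\end{equation}
where $C_t$ is independent of $O$. By outer regularity of Lebesgue measure, this
implies that $\Gamma_t(\{\chi=1,\ y\in A\})=0$ whenever $A$ is a Borel set with
$|A|=0$. Since $y$ is a system of coordinates on $\Sigma$, the restriction of
$\Gamma_t$ to $\Int(\Sigma)$ is then absolutely continuous near $q$, and a countable
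covering gives the theorem. We prove \eqref{eq:Marginal} in two steps.

\setcounter{step}{0}
\begin{step}[The frozen Gaussian]
For independent variables $r>0$, $\eta\in\RR^m$, and $z\in U$, set
$$
G(r,\eta,z):=\frac{\chi(z)}{\sqrt{\det(4\pi r\,d(z))}}
\exp\left(-\frac{\eta\cdot d(z)^{-1}\eta}{4r}\right).
$$
For fixed $z$, this is $\chi(z)$ times a constant coefficient heat kernel, and so
\begin{equation}
\label{eq:Heat}
\partial_rG=\sum_{l,k=1}^m d_{lk}(z)G_{\eta_l\eta_k}.
\end{equation}
By \eqref{eq:Ellipticity} and the smoothness of $d$, each derivative of
$G(1,\eta,z)$ is bounded by a Gaussian in $\eta$, uniformly in $z$. Since
$G(r,\eta,z)=r^{-m/2}G(1,\eta/\sqrt r,z)$, it follows that
\begin{equation}
\label{eq:Gaussian_bound}
|D_z^\alpha G|+\sqrt r\,|\nabla_\eta D_z^\alpha G|\leq C\Phi_r(\eta),
\quad\forall\,|\alpha|\leq 2,
\end{equation}
where $\Phi_r(\eta):=r^{-m/2}e^{-c|\eta|^2/r}$.

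Now fix $y'\in\RR^m$ and substitute $\eta=y-y'$, so that $\partial_{y_l}$ acts on
$G(r,y-y',z)$ as $\partial_{\eta_l}+\partial_{y_l}$. When we apply $L$, the terms
with two $\eta$-derivatives are exactly the right-hand side of \eqref{eq:Heat}.
They cancel against $\partial_rG$, and we are left with
$$
(L-\partial_r)\left[G(r,y-y',z)\right]
=\Big(L_zG+\sum_{l=1}^m V_lG_{\eta_l}\Big)(r,y-y',z).
$$
Here $L_z$ and
$V_l:=e_l+\sum_i x_ic_{il}\partial_{x_i}+2\sum_k d_{lk}\partial_{y_k}$
act on the last argument of $G$ only. At most one $\eta$-derivative remains, so
\eqref{eq:Gaussian_bound} yields
\begin{equation}
\label{eq:Error}
\left|(L-\partial_r)\left[G(r,y-y',z)\right]\right|
\leq C(1+r^{-1/2})\Phi_r(y-y').
\end{equation}
\end{step}

\begin{step}[Proof of \eqref{eq:Marginal}]
Define
$$
u(r,z):=\int_O G(r,y-y',z)\,dy'.
$$
The Gaussian decay of the derivatives of $G$ allows differentiation under the
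integral, so $u$ is a smooth non-negative function on $(0,\infty)\times P$. Because
$O$ is open, $u(r,z)\to\chi(z)$ as $r\downarrow 0$ whenever $y\in O$. H\"older's
inequality gives
$$
\int_O\Phi_r(y-y')\,dy'
\leq\|\Phi_r\|_{L^{2m/(2m-1)}(\RR^m)}\,|O|^{1/(2m)}
=Cr^{-1/4}|O|^{1/(2m)}.
$$
Together with \eqref{eq:Gaussian_bound} and \eqref{eq:Error}, this shows that, on
$(0,\infty)\times P$,
$$
u\leq Cr^{-1/4}|O|^{1/(2m)},\qquad
(L-\partial_r)u\leq C(r^{-1/4}+r^{-3/4})|O|^{1/(2m)}.
$$
Both powers of $r$ are integrable at $0$. Lemma \ref{lem:Supersolution}, applied
with $f(z)=\chi(z)\one_O(y)$, now gives \eqref{eq:Marginal}.
\end{step}

This completes the proof.
\end{proof}

\section{Structure of the transition probabilities}
\label{sec:Structure}

It remains to combine Theorems \ref{thm:No_mass} and \ref{thm:Abs_cont}, and to
choose versions of the densities that are jointly measurable.

\begin{proof}[Proof of Theorem \ref{thm:Tran_prob}]
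By Assumption \ref{assump:Cleanness} and Theorem \ref{thm:No_mass}, we have
$\Gamma_t(\partial^{\pitchfork}P)=0$ for all $t>0$. A point outside
$\partial^{\pitchfork}P$ lies on tangent faces only. Hence
$P\setminus\partial^{\pitchfork}P$ is the disjoint union of $\Int(P)$ and the sets
$\Int(\Sigma)$ with $\Sigma\in\cT$, and $\Gamma_t$ is the sum of its restrictions to
these sets.

For a vertex $\{q\}\in\cT$ we put $k^{P;\{q\}}(t,p,q):=\Gamma_t(\{q\})$. This is
Borel in $t$ by Fubini's theorem, since $(t,\omega)\mapsto\omega(t)$ is continuous.

Next let $\Sigma=P$, or let $\Sigma\in\cT$ have positive dimension. Cover
$\Int(\Sigma)$ by countably many coordinate patches $W_j\subseteq\Int(\Sigma)$. We
identify $W_j$ with an open subset of $\RR^m$, on which $d\mu_\Sigma=g_j(y)\,dy$ with
$g_j$ positive and continuous. Writing $D(y,\eps)$ for the open Euclidean ball, set
$$
\kappa_j(t,y):=\frac{1}{g_j(y)}\liminf_{l\to\infty}
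\frac{\Gamma_t(W_j\cap D(y,1/l))}{|D(y,1/l)|},
\quad\forall\,(t,y)\in(0,\infty)\times W_j,
$$
where $l$ runs through the positive integers. Again by Fubini's theorem,
$\kappa_j$ is Borel in $(t,y)$. By Theorem \ref{thm:Abs_cont} and the Lebesgue
differentiation theorem, for \emph{every} $t>0$ the function $\kappa_j(t,\cdot)$ is
finite almost everywhere, and is a density of $\Gamma_t$ on $W_j$ with respect to
$\mu_\Sigma$. We define $k^{P;\Sigma}(t,p,\cdot)$, or $k^P(t,p,\cdot)$ when
$\Sigma=P$, to be $\kappa_j(t,\cdot)$ on $W_j\setminus\bigcup_{j'<j}W_{j'}$, with
infinite values replaced by $0$, and to be $0$ on $\Sigma\setminus\Int(\Sigma)$.
These functions satisfy \eqref{eq:Tran_prob}.
\end{proof}

We finish with the

\begin{proof}[Proof of Corollary \ref{cor:Boundary}]
Let $H_i$ be a tangent face, with first hitting time $\tau_i$. Using a partition of
unity, choose a smooth function $\sigma\geq 0$ on $P$ that vanishes exactly on
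$H_i$ and has non-zero differential there. Since $B_i=0$, the function $L\sigma$
vanishes on $H_i$, and so $L\sigma\leq K\sigma$ on $P$ for some constant $K$. By
\eqref{eq:Martingale}, the process $X_s:=e^{-Ks}\sigma(\omega(s))$ is a continuous
non-negative supermartingale. Optional stopping gives
$$
\EE_{\QQ^p}\left[X_t\one_{\{\tau_i\leq t\}}\right]
\leq\EE_{\QQ^p}\left[X_{\tau_i}\one_{\{\tau_i\leq t\}}\right]=0.
$$
Therefore $\omega(t)\in\partial^TP$ almost surely on $\{\tau\leq t\}$. The
probability in (i) thus equals $\Gamma_t(A)$, to which only the first term of
\eqref{eq:Tran_prob} contributes. This proves (i).

The expected Lebesgue measure of the set in (ii) is
$\int_0^\infty\Gamma_t(\partial^{\pitchfork}P)\,dt$, which is zero by Theorem
\ref{thm:No_mass}.
\end{proof}

\end{document}
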